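# Sharp convergence rates for the Allen–Cahn equation with general boundary contact energy in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Allen–Cahn equation with boundary contact energy converges to smooth mean curvature flow with Young's contact angle at the optimal rate $O(\varepsilon)$, in $L^1$ and in Hausdorff distance. The result holds in every dimension, for every angle in $(0,\pi)$, and for general nondegenerate wall energies, including those that create boundary layers. The main step is a non-perturbative analysis of the half-plane problem at the contact line. We also construct boundary adapted gradient flow calibrations in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain with inner unit normal $\mathbf n$. We study
$$
u_t=\Delta u-\varepsilon^{-2}W'(u)\ \text{ in }\Omega,\qquad 
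\partial_{\mathbf n}u=\varepsilon^{-1}\sigma'(u)\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0. \tag{1}
$$
Here $W(\pm1)=0$, $W''(\pm1)>0$, and $W>0$ elsewhere. Put $\psi(s)=\int_{-1}^s\sqrt{2W}$ and $c_0=\psi(1)$. Let $\theta$ solve $\theta'=\sqrt{2W(\theta)}$, $\theta(0)=0$.

### 1.1. Previous results

The underlying energy is due to Cahn [5], and its $\Gamma$-limit to Modica [13]. Owen and Sternberg [15] derived formally that (1) converges to mean curvature flow with a constant contact angle $\alpha$. The best quantitative results I know are the following.

* For $\sigma=0$, hence $\alpha=\pi/2$, the rate $O(\varepsilon)$ is known in all dimensions [2, 14].
* Abels and Moser [1] obtain high-order expansions when $n=2$, $\operatorname{supp}\sigma'\subset(-1,1)$, and $\alpha$ is close to $\pi/2$.
* Hensel and Moser [11] treat $n=2$ and all $\alpha\in(0,\pi/2]$. They take $\sigma\in C^{1,1}$ nondecreasing, with $\operatorname{supp}\sigma'\subset[-1,1]$ and
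$$
\sigma\ge\psi\cos\alpha\ \text{ on }[-1,1],\quad\text{with equality at }\pm1. \tag{2}
$$
They prove the $L^1$ rate $\varepsilon^{1/2}$. They obtain the rate $\varepsilon$ only for the single density $\sigma=\psi\cos\alpha$.

Wang [16] extends the rate $\varepsilon^{1/2}$ to vectorial problems, again for $n=2$. The convergence results of [10, 12] hold in all dimensions, but are conditional and give no rate. Barles and Da Lio [3] obtain angle conditions from boundary conditions of a different, oblique-derivative type.

### 1.2. Hypotheses

Set $G_\pm(s)=\sigma(s)+|\psi(s)-\psi(\pm1)|$. We say that **(H)** holds if $W,\sigma\in C^4(\mathbb R)$ and there is a compact interval $J\supset[-1,1]$ such that:

1. $G_\pm$ has a unique minimum point $s_\pm$ on $J$, with value $\gamma_\pm$;
2. $|\gamma_+-\gamma_-|<c_0$ (partial wetting);
3. $G_\pm'(s_\pm)=0<G_\pm''(s_\pm)$.

The first two conditions imply that $G_\pm$ is $C^2$ near $s_\pm$; see Section 2. Young's angle $\alpha\in(0,\pi)$ is defined by
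$$c:=\cos\alpha=(\gamma_+-\gamma_-)/c_0.$$
The *wall layers* $v_\pm$ are the solutions on $[0,\infty)$ of
$$
v_\pm'=-g_\pm(v_\pm),\quad v_\pm(0)=s_\pm,\qquad\text{where } g_\pm(s)=\operatorname{sgn}(s\mp1)\sqrt{2W(s)}.
$$
Fix $\rho\in C^\infty(\mathbb R^n)$ that is positive in $\Omega$, equals the signed distance near $\partial\Omega$, and has $|\nabla\rho|\le1$. Write $v^\varepsilon_\pm=v_\pm(\rho/\varepsilon)$.

**Examples.** (i) Every pair $(W,\sigma)$ from [11] that is $C^4$ on $[-1,1]$ satisfies (H), with $J=[-1,1]$ and $v_\pm\equiv\pm1$. Indeed, $\sigma'(\pm1)=0$, and (2) gives
$$G_-\ge(1+c)\psi,\qquad G_+-cc_0\ge(1-c)(c_0-\psi).$$
Solutions with $|u_0|\le1$ stay in $[-1,1]$, so we may use $C^4$ extensions outside this interval. The densities of [1] also satisfy (H) when $|\cos\alpha|$ is small.

(ii) Take $W=\frac12(1-s^2)^2$ and the linear wall energy $\sigma(s)=bs$. Then (H) holds in the whole partial wetting range $b^2<2\sqrt3-3$, with
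$$s_\pm=\pm\sqrt{1\mp b},\qquad \cos\alpha=\tfrac12\big[(1+b)^{3/2}-(1-b)^{3/2}\big].$$
For $b\ne0$ the wall layers are nonconstant, and neither [1] nor [11] applies.

A **smooth flow with angle $\alpha$** is a family of nonempty sets $\Gamma_t=\{d(\cdot,t)=0\}$, where $d\in C^\infty(\overline\Omega\times[0,T])$ satisfies
$$
|\nabla d|=1\text{ near }\Gamma:=\{d=0\},\qquad d_t=\Delta d\text{ on }\Gamma,\qquad \nabla d\cdot\mathbf n=c\text{ on }\{d=\rho=0\}.
$$
For any smooth mean curvature flow with contact angle $\alpha$ that separates two phases, one obtains such a $d$ by extending the hypersurfaces slightly beyond $\partial\Omega$ and truncating the signed distance.

Since $|c|<1$, the functions $d,\rho$ are part of a local coordinate system near the contact set $\{d=\rho=0\}$. Hence $|d|$ is comparable to $\operatorname{dist}(\cdot,\Gamma_t)$. Smooth functions vanishing on $\Gamma$ are $O(|d|)$, and those vanishing on the contact set are $O(|d|+\rho)$.

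### 1.3. Results

**Theorem 1.** *Assume (H), and let $\Gamma_t$, $0\le t\le T$, be a smooth flow with Young's angle. There is $\delta_0>0$, and for each $\lambda_0>0$ there are $\ell_0,\lambda,C>0$, with the following property. Let $0<\varepsilon\le\ell\le\ell_0$ and $0\le\delta\le\delta_0$. Let $u_0$ be measurable, with*
$$
v_-^\varepsilon-\delta_0\le u_0\le v_+^\varepsilon+\delta_0\ \text{ in }\Omega,\qquad
|u_0-v_\pm^\varepsilon|\le\delta+e^{-\lambda_0(|d|-\ell)/\varepsilon}\ \text{ on }\{\pm d(\cdot,0)\ge\ell\}. \tag{3}
$$
*Then the solution of (1) exists on $[0,T]$, and the following hold for $0<t\le T$.*

*(a) On $\{\pm d\ge0\}$,*
$$|u-v_\pm^\varepsilon|\le C\big(\varepsilon+\delta e^{-\lambda t/\varepsilon^2}+e^{-\lambda(|d|-C\ell)_+/\varepsilon}\big).$$

*(b) The errors $\|u-\operatorname{sgn}d\|_{L^1(\Omega)}$ and $\|\psi(u)-c_0\mathbf 1_{\{d>0\}}\|_{L^1(\Omega)}$ are at most $C(\ell+\delta e^{-\lambda t/\varepsilon^2})$.*

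*(c) The Hausdorff distance between $\Gamma_t$ and $\{x\in\overline\Omega:u(x,t)=\frac12(v_+^\varepsilon+v_-^\varepsilon)\}$ is at most $C\ell$.*

*(d) For $t\ge\varepsilon^2$, both errors in (b) are at least $\varepsilon/C$.*

The standard data
$$u_0=v_-^\varepsilon+\tfrac12(v_+^\varepsilon-v_-^\varepsilon)\big(1+\theta(d(\cdot,0)/\varepsilon)\big)$$
satisfy (3) with $\delta=0$ and $\ell=O(\varepsilon)$. So do the well-prepared data constructed in [11, Appendix B]. **For these data the convergence rate is exactly $\varepsilon$.**

Thus Theorem 1 improves the rate $\varepsilon^{1/2}$ of [11] to the optimal one, removes the restrictions $n=2$ and (2), and adds pointwise control up to the contact line. It requires more smoothness than [11], and it measures the initial data pointwise rather than by relative energy. It does not give the higher-order expansions of [1].

The relative energy estimate of [11] also extends to all dimensions, for the original nonlinearities and data.

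**Theorem 2.** *In every dimension, every smooth flow with angle $\alpha\in(0,\pi/2]$ is calibrated in the sense of [11, Definition 2]. Consequently, for $W,\sigma$ as in [11, Theorem 1] and every $u_0\in H^1(\Omega;[-1,1])$,*
$$\sup_{t\le T}\|\psi(u)-c_0\mathbf 1_{\{d>0\}}\|_{L^1(\Omega)}^2\le C\,\mathcal E(0),$$
*where $\mathcal E$ is the error functional of [11], recalled in Section 7.*

Calibrations in higher dimensions were left open in [10, 11, 16]. Theorem 2 also makes the weak–strong uniqueness theorem [10, Theorem 2] applicable to smooth flows in every dimension.

**Method and credit.** We prove Theorem 1 with sub- and supersolutions, in the tradition of [7, 6, 2]. They are built from a half-plane profile $V$, obtained in [1] for angles near $\pi/2$ by the implicit function theorem. We construct $V$ by minimization. We identify its angle using the Liouville argument of [4, 8] and a Hamiltonian identity of the type studied in [9]. A corrector $Z$ then converts a change of angle of size $a$ into a pointwise gain of size $a$. Taking $a$ to be a large multiple of $\varepsilon$ absorbs all errors at the contact line.

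## 2. Wall layers

Assume (H) in Sections 2–6.

The function $G_+-G_-$ is nonincreasing. It equals $c_0$ on $(-\infty,-1]$ and $-c_0$ on $[1,\infty)$. Partial wetting therefore gives $s_+>-1$ and $s_-<1$. We have $G_\pm'=\sigma'+g_\pm$, where $g_+$ is $C^2$ on $(-1,\infty)$ and $g_-$ is $C^2$ on $(-\infty,1)$. Hence $v_\pm\to\pm1$ exponentially, and
$$v_\pm''=W'(v_\pm),\qquad v_\pm'(0)=\sigma'(s_\pm).$$

Monotonicity of $G_+-G_-$ and uniqueness of the minimum points give $s_-\le s_+$. Equality is impossible because $(G_+-G_-)'<0$ on $(-1,1)$. At a first zero of $v_+-v_-$, the common value would lie in $(-1,1)$, so $(v_+-v_-)'=2\sqrt{2W}>0$ there. This is impossible, and thus $\inf(v_+-v_-)>0$.

If $w:[0,\infty)\to J$ is locally $H^1$ and tends to $\pm1$, completing the square gives
$$
E_1(w):=\sigma(w(0))+\int_0^\infty\Big(\tfrac12w'^2+W(w)\Big)
=G_\pm(w(0))+\tfrac12\int_0^\infty\big(w'+g_\pm(w)\big)^2. \tag{4}
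$$
So $E_1(w)\ge\gamma_\pm$, with equality only for $w=v_\pm$.

**Lemma 3.** *There are bounded $C^3$ functions $Q_\pm\ge1$ on $[0,\infty)$, with exponentially decaying first and second derivatives, such that*
$$-Q_\pm''+W''(v_\pm)Q_\pm\ge2,\qquad -Q_\pm'(0)+\sigma''(s_\pm)Q_\pm(0)\ge2.$$

*Proof.* The function $\varphi(y)=\exp(-\int_0^yg_\pm'(v_\pm))$ decays exponentially and satisfies
$$\varphi''=W''(v_\pm)\varphi,\qquad -\varphi'(0)+\sigma''(s_\pm)\varphi(0)=G_\pm''(s_\pm)>0.$$
Take $f\ge0$ smooth with bounded support, equal to $1$ wherever $W''(v_\pm)\le\frac12W''(\pm1)$. Put
$$k(y)=k_0+\int_0^y\varphi(r)^{-2}\Big(\int_r^\infty\varphi f\Big)dr.$$
Then $k$ is eventually constant, and $-(\varphi k)''+W''(v_\pm)\varphi k=f$. The boundary expression for $\varphi k$ is $k_0G_\pm''(s_\pm)-k'(0)$, which is positive for large $k_0$. Take $Q_\pm=N'(1+N\varphi k)$ with first $N$ and then $N'$ large. ∎

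## 3. The profile at the contact line

On $\mathbb H=\{(z,y):y>0\}$, write
$$\Delta_c=\partial_z^2+2c\,\partial_z\partial_y+\partial_y^2,\qquad 
\langle\nabla f,\nabla g\rangle=f_zg_z+c(f_zg_y+f_yg_z)+f_yg_y.$$
The profile problem is
$$
\Delta_cV=W'(V)\ \text{ in }\mathbb H,\qquad V_y+cV_z=\sigma'(V)\ \text{ on }\partial\mathbb H. \tag{5}
$$
Its linearization is given by
$$Lw=-\Delta_cw+W''(V)w,\qquad Bw=-w_y-cw_z+\sigma''(V)w.$$
Let $\mathcal S_\mu$ be the class of bounded $F\in C^2(\overline{\mathbb H})$ with
$$
\sup\Big[e^{\mu|z|}(|F_z|+|F_{zz}|)+e^{\mu y}(|F_y|+|F_{yy}|)+e^{\mu(|z|+y)}|F_{zy}|\Big]<\infty.
$$

**Proposition 4.** *There are $\mu,\kappa,K_0>0$, a solution $V\in\mathcal S_{2\mu}$ of (5), and $Q,Z\in\mathcal S_\mu$ such that:*

*(i) $\phi:=V_z>0$, $\ V\to v_\pm$ uniformly in $y$ as $z\to\pm\infty$, and $|V-\theta(z)|\le Ce^{-\mu y}$;*

*(ii) $Q\ge1$, $\ LQ\ge1-K_0\phi$, and $BQ\ge1$;*

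*(iii) $|Z|\le Ce^{-\mu y}$, $\ LZ+2V_{zy}\ge\kappa e^{-\mu y}$, and $BZ+V_z\ge\kappa$.*

The proof occupies this section and the next. We use the following classical argument [4, 8].

**Lemma 5.** *Let $\mathcal L=-\Delta+q$ in two dimensions, with $q$ continuous. Suppose $\mathcal L\varphi=0$ with $\varphi>0$.*

*(a) On $\mathbb R^2$, every bounded solution of $\mathcal Lw=0$ is a multiple of $\varphi$.*

*(b) On a closed half-plane, if $w$ is bounded, $\mathcal Lw\le0$, and $w\le0$ on the boundary, then $w\le0$.*

*By a linear change of variables, the same holds with $\Delta_c$ in place of $\Delta$.*

*Proof.* We have $\operatorname{div}(\varphi^2\nabla(w/\varphi))\ge0$. Put $k=w_+/\varphi$ and test with $k\eta^2$, where $\eta$ has compact support. This gives
$$\int\eta^2\varphi^2|\nabla k|^2\le4\int w_+^2|\nabla\eta|^2.$$
Logarithmic cutoffs satisfy $\eta\to1$ and $\int|\nabla\eta|^2\to0$, so $k$ is constant. This proves (b). For (a), apply the argument to $\pm w$. ∎

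We first work in Euclidean coordinates $(x,y)$, with $z=x\sin\alpha+cy$. For $U(x,y)=V(z,y)$, problem (5) becomes
$$\Delta U=W'(U)\ \text{ for }y>0,\qquad U_y=\sigma'(U)\ \text{ for }y=0. \tag{6}$$
By standard elliptic regularity, $J$-valued weak solutions satisfy uniform local $C^{3,1/2}$ estimates up to $y=0$.

### Step 1: monotone minimizers in strips

Fix a smooth nondecreasing $\eta$ with $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[1,\infty)$. Put $w_0=v_-(y)+(v_+-v_-)(y)\eta(x)$. On $(-R,R)\times(0,H)$, minimize
$$E(w)=\iint\Big(\tfrac12|\nabla w|^2+W(w)\Big)+\int_{y=0}\sigma(w)$$
subject to $v_-\le w\le v_+$, with $w=w_0$ on the top and lateral sides.

Every minimizer solves (6). To see this, modify the functional by evaluating $W'$ and $\sigma'$ at the projection of $w$ onto $[v_-(y),v_+(y)]$. An unconstrained minimizer of the modified functional obeys the constraint: subtract the equations of $v_\pm$ and test with $(w-v_+)_+$ and $(v_--w)_+$. So the two problems have the same minimizers.

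Let $w$ be a minimizer, extended by $w_0$ to the strip, and let $w_\tau=w(\cdot+\tau,\cdot)$ for $\tau>0$. Then $w\wedge w_\tau$ is admissible, and $w\vee w_\tau$ is admissible for the translated problem. On $(-R-\tau,R)\times(0,H)$, their energies sum to $E(w)+E(w_\tau)$. Hence $w\wedge w_\tau$ is a minimizer, and so a solution. It lies below $w$ and equals $w$ for $x>R-\tau$. The strong maximum principle gives $w\wedge w_\tau=w$. Thus $w_x\ge0$.

For $\pm x\ge1$, extend $w(x,\cdot)$ by $v_\pm$ to $y>H$ and apply (4). Since $E(w)\le E(w_0)$,
$$\sum_\pm\int_{1<\pm x<R}\big(G_\pm(w(x,0))-\gamma_\pm\big)dx\le C(H).$$
Let $R\to\infty$ along a subsequence. We obtain a monotone solution $U_H$ in the strip with $U_H(x,0)\to s_\pm$ as $x\to\pm\infty$.

### Step 2: passage to the half-plane

Translate in $x$ so that $U_H(0,0)=\frac12(s_++s_-)$, and let $H\to\infty$ along a subsequence. The limit $U$ solves (6), with $U_x\ge0$ and $v_-\le U\le v_+$.

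It is a *local minimizer*, meaning that it minimizes $E$ among perturbations that preserve the constraint and have compact support in the closed half-plane. This property passes to $C^1_{\rm loc}$ limits, because the constraint is convex and competitors can be glued with a cutoff. Gluing in $v_+$ across an annulus of width one gives
$$\iint_{\text{disc}}\Big(\tfrac12|\nabla U|^2+W(U)\Big)\le Cr \tag{7}$$
for every disc of radius $r\ge2$ in the half-plane.

The limits $U^\pm(y)=\lim_{x\to\pm\infty}U(x,y)$ are local minimizers too. Using a one-dimensional competitor over a long interval in $x$ shows that they are local minimizers of $E_1$. Comparison with $v_+$ on $[0,r]$, interpolated on $[r,r+1]$, shows that they have finite energy. Being Lipschitz, each tends to $1$ or $-1$.

Now compare with the wall layer having the same limit. The interpolation cost tends to zero as $r\to\infty$, so (4) gives $U^\pm\in\{v_-,v_+\}$. The normalization of $U(0,0)$ forces $U^\pm=v_\pm$. The strong maximum principle and Hopf's lemma then give $U_x>0$ up to the boundary.

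### Step 3: limits far from the wall

Let $X_j=(x_j,y_j)$ with $y_j\to\infty$ and $U(X_j)\to s\in(-1,1)$. Along a subsequence, $U(X_j+\cdot)$ converges to an entire solution $U_\infty$. By Harnack's inequality, we may also assume that $U_x(X_j+\cdot)/U_x(X_j)$ converges to a positive solution of the linearized equation.

By Lemma 5(a), both partial derivatives of $U_\infty$ are multiples of this solution. Hence $U_\infty$ is one-dimensional. By (7), its one-dimensional energy is finite. Therefore
$$U_\infty(X)=\theta\big(e\cdot X+\theta^{-1}(s)\big),\qquad |e|=1,\quad e_1\ge0. \tag{8}$$

### Step 4: Young's law

Let $P(y)=\int_{\mathbb R}U_xU_y\,dx$. This converges because $U_x$ is integrable in $x$ and $U_y$ is bounded. We have $P(0)=\sigma(s_+)-\sigma(s_-)$ and
$$\partial_y(U_xU_y)=\partial_x\big(\tfrac12U_y^2-\tfrac12U_x^2+W(U)\big).$$
Integration gives
$$\lim_{y\to\infty}P(y)=E_1(v_+)-E_1(v_-)=cc_0. \tag{9}$$

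For $v_-(y)<s<v_+(y)$, let $X(s,y)$ be the unique point at height $y$ where $U=s$. Changing variables,
$$P(y)=\int_{v_-(y)}^{v_+(y)}U_y(X(s,y))\,ds.$$
Suppose the limit (8) at the points $X(0,y_j)$ has direction $e$. We claim that
$$U_y(X(s,y_j))\to e_2\sqrt{2W(s)}\qquad\text{for every }s\in(-1,1). \tag{10}$$

If $e_1>0$, then $X(s,y_j)-X(0,y_j)$ is bounded, and (10) follows from (8).

If $e_1=0$, fix a compact interval $I\subset(-1,1)$ containing $0$. Then $U_x(X(s,y_j))\to0$ uniformly on $I$. Otherwise some subsequence of points $X(s_j,y_j)$ would give a limit (8) with direction $e'$ and $e_1'>0$. These points would stay at bounded distance from $X(0,y_j)$, forcing $e'=e$, a contradiction. By Step 3, it follows that $|U_y(X(s,y_j))|\to\sqrt{2W(s)}$ uniformly on $I$. By continuity in $s$, the sign of $U_y(X(s,y_j))$ is constant on $I$ for large $j$. At $s=0$ it is the sign of $e_2$. This proves (10).

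Dominated convergence and (9) give $e_2=c$. Hence $e=(\sin\alpha,c)$ for every such subsequence.

### Step 5: consequences

Return to $V(z,y)=U(x,y)$. Then $\phi=V_z>0$, $L\phi=0$ and $B\phi=0$. Define $h\in C^3([0,\infty))$ and $\zeta$ by
$$V(h(y),y)=\tfrac12(v_++v_-)(y),\qquad \zeta=z-h(y).$$
For every $r$, as $y_0\to\infty$,
$$V(h(y_0)+z,y_0+y)\to\theta(z)\quad\text{in }C^3(\mathbb R\times[-r,r]). \tag{11}$$
Indeed, Step 4 gives local convergence. Monotonicity and $v_\pm\to\pm1$ make it uniform in $z$, and interpolation gives convergence of derivatives. Implicit differentiation then gives $h',h''\to0$.

Using (11) for large $y$ and Step 2 for bounded $y$, we also obtain
$$
|V-v_\pm|+\phi+|\nabla\phi|\to0\ \text{ as }\zeta\to\pm\infty,\text{ uniformly in }y;
\qquad \inf_{|\zeta|\le M}\phi>0\ \text{ for all }M. \tag{12}
$$

## 4. Exponential decay and the corrector

### Step 1: the function $Q$

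Start with $\eta(\zeta)Q_+(y)+(1-\eta(\zeta))Q_-(y)$. By Lemma 3 and (12), applying $L$ or $B$ to it gives at least $1$ when $|\zeta|$ is large.

Add $\eta_1(z-cy)\eta_2(y)$, where $\eta_1,\eta_2\ge0$ are smooth and compactly supported, $\eta_1=1$ on a large interval, $\eta_2(0)=1$, and $\eta_2'(0)=-N$. This adds $\eta_1(N+\sigma''(V))$ to the boundary expression. For large $N$ and $M_0$, the resulting function satisfies
$$Q\ge1,\qquad BQ\ge1,\qquad LQ\ge1\ \text{ on }\{|\zeta|\ge M_0\}.$$
It is bounded in $C^2$, so (12) gives $LQ\ge1-K_0\phi$ everywhere, for some $K_0$.

If $\omega$ has bounded first and second derivatives, and $\mu>0$ is small in terms of these bounds, then
$$e^{\mu\omega}L(e^{-\mu\omega}Q)\ge LQ-\tfrac12,\qquad e^{\mu\omega}B(e^{-\mu\omega}Q)\ge\tfrac12. \tag{13}$$

### Step 2: decay in $\zeta$

For small $\mu_1$ and any $\tau>0$, the function
$$\bar w=\big(Ce^{-\mu_1|\zeta|}+\tau e^{\mu_1\sqrt{1+z^2+y^2}}\big)Q$$
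satisfies $L\bar w>0$ and $B\bar w>0$ on $\{|\zeta|\ge M_0\}$, by (13). Choose $C$, independently of $\tau$, so that $\phi\le\bar w$ on $\{|\zeta|=M_0\}$.

The ratio $\phi/\bar w$ vanishes at infinity. If its maximum $m$ exceeded $1$, then $m\bar w-\phi$ would have a zero minimum with $|\zeta|>M_0$. This contradicts one of the two strict inequalities. Letting $\tau\to0$ and using Schauder estimates,
$$\phi+|\nabla\phi|+|\nabla^2\phi|\le Ce^{-\mu_1|\zeta|}. \tag{14}$$

### Step 3: a supersolution near infinity

Fix any sufficiently small $\mu>0$. Let $\chi$ be smooth, with $\chi(\zeta)=\zeta$ for $|\zeta|\le M$, with $|\chi'|,|\chi''|\le1$, and with $\chi'$ compactly supported. Put
$$\omega=y-c\chi(\zeta),\qquad K=\frac{K_0}{\mu^2(1-c^2)},\qquad Z_0=e^{-\mu\omega}(Q-K\phi).$$
We claim that, for large $M$,
$$LZ_0\ge\tfrac14e^{-\mu\omega},\qquad BZ_0\ge\tfrac14e^{-\mu\omega}\qquad\text{outside a compact set}. \tag{15}$$

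The first and second derivatives of $\omega$ are bounded independently of $M$. By (13),
$$e^{\mu\omega}LZ_0\ge\tfrac12-K_0\phi+K\Xi,\qquad e^{\mu\omega}BZ_0\ge\tfrac12-CK\phi,$$
where
$$\Xi=\mu^2\langle\nabla\omega,\nabla\omega\rangle\phi-\mu\phi\,\Delta_c\omega-2\mu\langle\nabla\omega,\nabla\phi\rangle.$$
Since $|\Xi|\le C(\phi+|\nabla\phi|)$, both inequalities in (15) hold on $\{|\zeta|\ge M\}$ when $M$ is large.

On $\{|\zeta|\le M\}$ we have $\omega=y-cz+ch(y)$. As $y\to\infty$, uniformly on this set, $\langle\nabla\omega,\nabla\omega\rangle\to1-c^2$, $\Delta_c\omega\to0$, and
$$\langle\nabla\omega,\nabla\phi\rangle=c^2h'\phi_z+(1-c^2+ch')\phi_y\to0$$
by (11). Thus $K\Xi-K_0\phi\to0$ there, which proves (15).

As a consequence, for all large $y_0$, bounded solutions of $Lw=0$ on $\{y\ge y_0\}$ satisfy
$$\sup_{y\ge y_0}|w|\le C\sup_{y=y_0}|w|, \tag{16}$$
with $C$ independent of $y_0$. Indeed, $e^{\mu y_0}Z_0+Ke^{\mu\|\chi\|_\infty}\phi$ is a supersolution on $\{y\ge y_0\}$, bounded independently of $y_0$. It is at least $e^{-\mu\|\chi\|_\infty}$ on $\{y=y_0\}$. So (16) follows from Lemma 5(b).

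### Step 4: decay in $y$

**Lemma 6.** *There is $\mu_2>0$ such that every bounded solution of $Lw=0$ on a half-plane $\{y\ge y_1\}$ satisfies $|w-b\phi|\le C_we^{-\mu_2y}$ for some $b\in\mathbb R$.*

*Proof.* Put $m(w,y_0)=\inf_b\sup_{y\ge y_0}|w-b\phi|$. We claim that there is $R$ such that
$$m(w,y_0+R)\le\tfrac12m(w,y_0)$$
for all $y_0\ge R$ and all bounded solutions on $\{y\ge y_0\}$.

Suppose not. After subtracting multiples of $\phi$ and normalizing, there are $y_j\ge j$ and solutions $w_j$ with $|w_j|\le2$ on $\{y\ge y_j\}$ and $m(w_j,Y_j)>\frac12$, where $Y_j=y_j+j$.

Recenter at $(h(Y_j),Y_j)$. By (11), a subsequence of $w_j$ converges locally to a bounded entire solution of $\Delta_cw=W''(\theta(z))w$. By Lemma 5(a), the limit is $b\theta'$ for some $b$. So $(w_j-b\phi)(z_j,Y_j)\to0$ whenever $z_j-h(Y_j)$ is bounded.

If instead $z_j-h(Y_j)\to\pm\infty$, recenter $w_j-b\phi$ at $(z_j,Y_j)$. Every limit is a bounded entire solution of $\Delta_cw=W''(\pm1)w$, and so vanishes.

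Thus $\sup_{y=Y_j}|w_j-b\phi|\to0$. By (16), $m(w_j,Y_j)\to0$, a contradiction.

Iterating the claim gives exponential decay of $m(w,\cdot)$ with rate $\mu_2=(\log2)/R$. Since $\sup_z\phi(z,y)\to\max\theta'>0$, the optimal constants $b$ converge at the same rate. ∎

Apply Lemma 6 to $w=V_y$. By (11), $b=0$. Gradient estimates give
$$|V_y|+|V_{yy}|+|V_{zy}|\le Ce^{-\mu_2y}.$$
Hence $h'$ and $h''$ decay exponentially, and $h$ has a limit. Translate in $z$ so that this limit is zero. Then $\zeta=z+O(1)$ and $|V-\theta(z)|\le Ce^{-\mu_2y}$.

Combining this with (14), we have $V\in\mathcal S_{2\mu}$ and $Q\in\mathcal S_\mu$ for all sufficiently small $\mu\le\frac14\min(\mu_1,\mu_2)$. Fix such a $\mu$, and take the corresponding $Z_0$ from Step 3. Then $Z_0\in\mathcal S_\mu$, and $Z_0$ and its first two derivatives are $O(e^{-\mu y})$. Parts (i) and (ii) of Proposition 4 are proved.

### Step 5: the corrector $Z$

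For functions $f$ on $\mathbb H$ and $f^\partial$ on $\partial\mathbb H$, define their mass by
$$\mathcal M(f,f^\partial)=\iint_{\mathbb H}\phi f+\int_{\partial\mathbb H}\phi f^\partial.$$
Set $F=LZ_0+2\phi_y$ and $F^\partial=BZ_0+\phi$. Green's formula and the decay estimates give $\mathcal M(LZ_0,BZ_0)=0$. Therefore
$$\mathcal M(F,F^\partial)=\iint\partial_y(\phi^2)+\int\phi(z,0)^2dz=\int\theta'^2=c_0>0.$$
By (15) and $|\phi_y|\le Ce^{-2\mu(|z|+y)}$, there is $\kappa_1>0$ such that $F\ge\kappa_1e^{-\mu y}$ and $F^\partial\ge\kappa_1$ outside a compact set.

We now redistribute this positive mass. Choose $\eta_0\in C_c^\infty(\overline{\mathbb H};[0,1])$ equal to $1$ on that compact set and such that $\mathcal M((1-\eta_0)F,(1-\eta_0)F^\partial)<c_0$. Then $\mathcal M(\eta_0F,\eta_0F^\partial)>0$. So there is $\tau>0$ for which the compactly supported functions
$$f=\eta_0(\tau-F),\qquad f^\partial=\eta_0(\tau-F^\partial)$$
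satisfy $\mathcal M(f,f^\partial)=0$. They are of class $C^{0,1/2}$ and $C^{1,1/2}$, respectively.

To solve $LZ_1=f$, $BZ_1=f^\partial$, minimize
$$\tfrac12\iint\phi^2\langle\nabla k,\nabla k\rangle-\mathcal M(fk,f^\partial k)$$
over the Hilbert space $\{k\in H^1_{\rm loc}(\overline{\mathbb H}):\iint\phi^2|\nabla k|^2<\infty\}/\mathbb R$. The linear term is well defined because the mass is zero. It is bounded by the Poincaré and trace inequalities on a half-disc.

There is thus a unique minimizer $k$. By elliptic regularity, $Z_1=\phi k$ is a classical solution. Truncating $k$ at $\pm\max_{\operatorname{supp}\eta_0}|k|$ preserves the linear term and does not increase the quadratic term. By uniqueness, $k$ is bounded, so $|Z_1|\le C\phi$.

Subtract from $Z_1$ the multiple of $\phi$ given by Lemma 6. Then
$$|Z_1|\le C\min(e^{-\mu_1|z|},e^{-\mu_2y})\le Ce^{-2\mu(|z|+y)}.$$
Schauder estimates give the same bound for two derivatives. Hence $Z=Z_0+Z_1$ belongs to $\mathcal S_\mu$ and is $O(e^{-\mu y})$. Moreover,
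$$LZ+2V_{zy}=(1-\eta_0)F+\tau\eta_0,\qquad BZ+V_z=(1-\eta_0)F^\partial+\tau\eta_0.$$
This gives (iii) with $\kappa=\min(\kappa_1,\tau)$, and completes the proof of Proposition 4. ∎

## 5. Barriers

We first displace the interface in a way that also changes its contact angle.

**Lemma 7.** *For every $\nu>0$ there are $a_0,p_*,C_\nu>0$ and a smooth function $D(x,t,a)$ on $\overline\Omega\times[0,T]\times[-a_0,a_0]$ with $D(\cdot,\cdot,0)=d$ and*
$$
\begin{aligned}
&p_*\le\partial_aD\le C_\nu, &&|D_t-\Delta D|\le C_\nu(|a|+|D|),\\
&\big||\nabla D|^2-1\big|\le C_\nu|D|(|a|+|D|),\quad
&&|\nabla D\cdot\nabla\rho-c+a|\le\nu|a|+C_\nu(|D|+\rho).
\end{aligned}
$$

*Proof.* Choose $C_0>0$ with $|\nabla d\cdot\nabla\rho-c|\le C_0(|d|+\rho)$, and put $m=\nu/(2C_0)$. Define
$$p=m\exp\Big(-\frac{\rho(x-d\nabla d)}{m(1-c^2)}\Big),\qquad 
D=\frac{d+ap}{\sqrt{1+a^2|\nabla p|^2}}.$$
Then $D=d+ap+O(a^2)$ in $C^2(\overline\Omega\times[0,T])$, and $\partial_aD=p+O(|a|)$. Since $p>0$ and $d_t-\Delta d=O(|d|)$, the first two estimates hold for small $a_0$.

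Near $\Gamma$, the map $x-d\nabla d$ has zero derivative in the direction $\nabla d$. So $\nabla p\cdot\nabla d=0$ there, and $|\nabla D|=1+O(a^2|D|)$. Away from $\Gamma$, $|D|$ is bounded below. This proves the third estimate.

On the contact set, $p=m$ and $\nabla p\cdot\nabla\rho=-1$. Hence
$$|\nabla D\cdot\nabla\rho-c+a|\le C_0(|d|+\rho)+C_\nu|a|(|d|+\rho+|a|),$$
$$|d|\le|D|+m|a|+C_\nu|a|(|d|+\rho+|a|).$$
Also $|d|\le|D|+C_\nu|a|$. So the left side of the fourth estimate is at most $C_0m|a|+C_\nu(|D|+\rho+a^2)$. Decreasing $a_0$ finishes the proof. ∎

Write
$$\mathcal Pu=\varepsilon^2(u_t-\Delta u)+W'(u),\qquad \mathcal Bu=\sigma'(u)-\varepsilon\partial_{\mathbf n}u.$$
Let $\beta=1/(4\sup Q)$. For positive parameters $\nu,b,q_0,a(0)$, put
$$
a(t)=a(0)e^{K_0bt/p_*},\qquad q(t)=q_0e^{-\beta t/\varepsilon^2}+b\varepsilon a(t),\qquad
\tau(t)=\frac{K_0q_0}{\beta}\big(1-e^{-\beta t/\varepsilon^2}\big).
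$$
For $\iota=\pm1$, define
$$
u^\iota=\big[V+\iota(aZ+qQ)\big](z,y),\qquad z=\frac{D(x,t,\iota a(t))}{\varepsilon}+\iota\tau(t),\quad y=\frac{\rho(x)}\varepsilon. \tag{17}
$$

**Proposition 8.** *There are $\nu,b,K_1,a_*,q_*>0$ such that $\iota\mathcal Pu^\iota\ge0$ in $\Omega\times[0,T]$ and $\iota\mathcal Bu^\iota\ge0$ on $\partial\Omega\times[0,T]$, whenever $q_0\le q_*$ and $K_1\varepsilon\le a(0)\le a_*$.*

*Proof.* We will arrange that $\varepsilon\le a\le\min(a_0,1)$ and $q,\tau\le1$. Then $|D|\le\varepsilon(1+|z|)$ and $\rho=\varepsilon y$. Below, $C_\nu$ is independent of $b,q_0,a(0),\varepsilon$. The constant $C_1$ is also independent of $\nu$.

Put $S=\varepsilon a'\partial_aD+\varepsilon^2\tau'$ and $A=\nabla D\cdot\nabla\rho-c$. The definitions and Lemma 7 give
$$K_0q\le S\le C_\nu q,\qquad |A+\iota a|\le\nu a+C_\nu\varepsilon(1+|z|+y). \tag{18}$$
For a function $F(z,y)$, the chain rule gives
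$$\varepsilon^2(\partial_t-\Delta)F=-\Delta_cF+\iota SF_z-2AF_{zy}+R[F],$$
where
$$R[F]=\varepsilon(D_t-\Delta D)F_z-(|\nabla D|^2-1)F_{zz}-\varepsilon\Delta\rho\,F_y-(|\nabla\rho|^2-1)F_{yy}.$$
Note that $|\nabla\rho|^2-1=O(\rho)$. Since $V\in\mathcal S_{2\mu}$,
$$|R[V]|\le C_\nu(\varepsilon a+\varepsilon e^{-\mu y}),\qquad 
2|(A+\iota a)V_{zy}|\le(C_1\nu a+C_\nu\varepsilon)e^{-\mu y}.$$
For $F\in\{Z,Q\}\subset\mathcal S_\mu$,
$$|R[F]|+|AF_{zy}|\le C_\nu(\varepsilon+ae^{-\mu y}).$$
The remainder in the linearization of $W'(u^\iota)$ at $V$ is $O(a^2e^{-2\mu y}+q^2)$. Also $\varepsilon^2a'|Z|\le C_\nu\varepsilon q$. Using (5) and collecting terms,
$$
\begin{aligned}
\iota\mathcal Pu^\iota\ge{}&a(LZ+2V_{zy})+qLQ+S\phi+\varepsilon^2q'Q\\
&-\big[C_1\nu a+C_\nu(\varepsilon+a^2)\big]e^{-\mu y}-C_\nu\big[\varepsilon a+q(a+q)\big].
\end{aligned}
$$
By Proposition 4 and (18), $qLQ+S\phi\ge q$. Moreover, $\varepsilon^2q'Q\ge-q/4$ and $\varepsilon a\le q/b$. Therefore
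$$
\iota\mathcal Pu^\iota\ge\big[(\kappa-C_1\nu)a-C_\nu(\varepsilon+a^2)\big]e^{-\mu y}
+q\Big[\frac34-\frac{C_\nu}b-C_\nu(a+q)\Big]. \tag{19}
$$

On $\partial\Omega$ we have $\varepsilon\partial_{\mathbf n}F=F_y+(c+A)F_z$. Hence
$$\iota\mathcal Bu^\iota=-\iota A\phi+aBZ+qBQ-A(aZ_z+qQ_z)+O(a^2+q^2).$$
By (18) and Proposition 4,
$$
\iota\mathcal Bu^\iota\ge\big[(\kappa-C_1\nu)a-C_\nu(\varepsilon+a^2)\big]+q\big[1-C_\nu(a+q)\big]. \tag{20}
$$

Choose $\nu=\kappa/(2C_1)$, then $b=4C_\nu$ and $K_1=1+4C_\nu/\kappa$. Finally choose $q_*$ and $a_*$ so small that, on $[0,T]$, the standing bounds hold, $C_\nu a\le\kappa/4$, and $C_\nu(a+q)\le\frac12$. Then the right sides of (19) and (20) are nonnegative. ∎

## 6. Proof of Theorem 1

Modify $W'$ and $\sigma'$ outside a large interval so that they are globally Lipschitz. Then (1) has a unique weak solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$, which is classical for $t>0$. The comparison principle holds: test with the positive part of a difference, and use the trace inequality and Gronwall's lemma. The bounds below show that the solution never reaches the modified range.

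Fix a small $q_0\le q_*$, independently of $\lambda_0$, and put $\delta_0=q_0/4$.

**Trapping the solution.** Choose $z_0>0$ such that $e^{-\lambda_0z_0}\le\delta_0$ and $|V-v_\pm|\le\delta_0$ for $\pm z\ge z_0$. Put $a(0)=K_2\ell$, where $K_2\ge K_1$ and $p_*K_2\ge1+2z_0$. For small $\ell_0$, Proposition 8 applies, and $a\|Z\|_\infty\le q_0/2$ and $q\le2q_0$ on $[0,T]$.

At $t=0$ we have $u^{+1}\ge V+2\delta_0$. There are two regions.

* Where $d\le-(1+z_0)\ell$, (3) gives $u_0\le v_-^\varepsilon+2\delta_0\le u^{+1}$.
* Elsewhere, $D\ge d+p_*a(0)\ge z_0\varepsilon$. So $u^{+1}\ge v_+^\varepsilon+\delta_0\ge u_0$.

Symmetrically, $u^{-1}\le u_0$ at $t=0$. By comparison, $u^{-1}\le u\le u^{+1}$ on $[0,T]$. Thus $u$ is uniformly bounded. Since $|D-d|\le C\ell$, there is $C_3\ge1$ such that
$$|u-v_\pm^\varepsilon|\le3q_0\sup Q\qquad\text{on }\{\pm d\ge C_3\ell\}. \tag{21}$$

**Proof of (a).** We treat $\{d\ge C_3\ell\}$; the other side is identical. We have $\mathcal Pv_+^\varepsilon=O(\varepsilon)$ and $\mathcal Bv_+^\varepsilon=0$. By (21), $w=u-v_+^\varepsilon$ solves
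$$
\varepsilon^2(w_t-\Delta w)+\big(W''(v_+^\varepsilon)+O(q_0)\big)w=O(\varepsilon),\qquad
-\varepsilon\partial_{\mathbf n}w+\big(\sigma''(s_+)+O(q_0)\big)w=0.
$$
For $\lambda\le\min(\lambda_0,1)$, put
$$\Theta=\varepsilon+\delta e^{-\lambda t/\varepsilon^2}+e^{-\lambda(d-C_3\ell)/\varepsilon},\qquad 
\bar w=C'\,\Theta\,Q_+(\rho/\varepsilon).$$
Then $\varepsilon^2|\Theta_t|+\varepsilon|\nabla\Theta|+\varepsilon^2|\Delta\Theta|\le C\lambda\Theta$. By Lemma 3, each of the two linear operators above, applied to $\bar w$, gives at least
$$C'\Theta\big(2-C(q_0+\lambda+\varepsilon)\big)\ge C'\varepsilon,$$
provided $q_0,\lambda,\ell_0$ are small. Here $C$ does not depend on $\lambda_0$.

For large $C'$, we have $|w|\le\bar w$ at $t=0$ by (3), and $|w|<\bar w$ near $\{d=C_3\ell\}$ by (21). Comparison gives $|w|\le\bar w$. On $\{|d|\le C_3\ell\}$, estimate (a) follows from boundedness.

**Proof of (b).** Integrate (a), using $|\{|d(\cdot,t)|<s\}|\le Cs$ and $\|v_\pm^\varepsilon\mp1\|_{L^1}\le C\varepsilon$. The bound for $\psi(u)$ follows because $\psi$ is locally Lipschitz.

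**Proof of (c).** Take $q_0$ so small that $3q_0\sup Q<\frac14\inf(v_+-v_-)$. By (21), $u-\frac12(v_+^\varepsilon+v_-^\varepsilon)$ has the sign of $d$ on $\{|d|\ge C_3\ell\}$. So its zero set lies within $C\ell$ of $\Gamma_t$.

Conversely, every point of $\Gamma_t$ lies on a path in $\overline\Omega$ of length at most $C\ell$ joining $\{d=-C_3\ell\}$ to $\{d=C_3\ell\}$. Near the contact set, use a coordinate line on which $\rho$ is constant. This path meets the zero set.

**Proof of (d).** Each $\Gamma_t$ contains a piece of area at least $1/C$ at distance at least $1/C$ from $\partial\Omega$. By (21), every normal segment of half-length $C_3\ell$ centered on this piece contains a zero of $u$. For $t\ge\varepsilon^2$, interior parabolic estimates give $|\nabla u|\le C/\varepsilon$ near these segments. Hence $|\{|u(\cdot,t)|\le\frac12\}|\ge\varepsilon/C$, which gives both lower bounds. ∎

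## 7. Proof of Theorem 2

For a smooth flow, the conditions of [11, Definition 2] are satisfied by any smooth triple $(\xi,\mathbf B,\vartheta)$ with $\vartheta=-d/\max|d|$ and the following properties. Here $\mathcal D=\partial_t+\mathbf B\cdot\nabla$.

* On $\Gamma$: $\xi=\nabla d$ and $(\nabla\xi)^{\mathsf T}\xi=0$.
* On $\partial\Omega$: $\xi\cdot\mathbf n=c$ and $\mathbf B\cdot\mathbf n=0$.
* In $\Omega$: $|\xi|\le1-d^2/C$ and $\xi\cdot\mathcal D\xi=O(d^2)$.
* In $\Omega$, each of the following is $O(|d|)$:
$$\mathcal D\xi+(\nabla\mathbf B)^{\mathsf T}\xi,\qquad \xi\cdot\mathbf B+\operatorname{div}\xi,\qquad \xi\cdot(\xi\cdot\nabla)\mathbf B,\qquad \mathcal D\vartheta.$$

**Construction.** On $\{|d|\le r\}$, for small $r$, there is a smooth field $X$ with $X\cdot\nabla d=0$ and with $X\cdot\mathbf n=1$ on $\partial\Omega$. Indeed, multiply
$$\frac{\nabla\rho-(\nabla\rho\cdot\nabla d)\nabla d}{1-(\nabla\rho\cdot\nabla d)^2}$$
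by a cutoff in $\rho$. By transversality, there is also a smooth $f$ on $\overline\Omega\times[0,T]$ with $\nabla d\cdot\mathbf n=c+fd$ on $\partial\Omega$. Set
$$
\xi_0=(1-Kd^2)\nabla d+\big[c-(1-Kd^2)(c+fd)\big]X,\qquad
\mathbf B_0=-d_t\big(\nabla d-(\nabla d\cdot\nabla\rho)X\big).
$$
Both boundary conditions hold exactly. Moreover,
$$|\xi_0|^2=1-(2K-f^2|X|^2)d^2+O(|d|^3).$$
Choosing $K$ large and then decreasing $r$ gives $|\xi_0|\le1-d^2$. Take $\eta_3\in C_c^\infty((-r,r);[0,1])$ equal to $1$ near $0$, and put
$$\xi=\eta_3(d)\xi_0+(1-\eta_3(d))\,c\nabla\rho,\qquad \mathbf B=\eta_3(d)\mathbf B_0.$$
The boundary conditions persist. The length bound holds because $|c\nabla\rho|\le|c|<1$.

**Verification.** The remaining conditions need only be checked near $\Gamma$. There $\mathcal Dd=0$ identically, so $\mathcal D\vartheta=0$. Differentiating gives
$$\mathcal D\nabla d+(\nabla\mathbf B)^{\mathsf T}\nabla d=0.$$
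Taking the scalar product with the unit vector $\nabla d$ gives $\nabla d\cdot(\nabla d\cdot\nabla)\mathbf B=0$.

The difference $\xi-\nabla d$ is $d$ times a smooth field. So these two identities hold for $\xi$ up to $O(|d|)$. Next, $1-|\xi|^2$ is $d^2$ times a smooth function. This gives $\xi\cdot\mathcal D\xi=O(d^2)$, and $(\nabla\xi)^{\mathsf T}\xi=0$ on $\Gamma$. Finally, on $\Gamma$,
$$\xi\cdot\mathbf B+\operatorname{div}\xi=-d_t+\Delta d-fX\cdot\nabla d=0.$$
The flow is therefore calibrated.

**The estimate.** Let $w=\psi(u)-c_0\mathbf 1_{\{d>0\}}$. The sum of the relative energy and the bulk error of [11] is
$$
\mathcal E(t)=\int_\Omega\Big(\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon-\xi\cdot\nabla\psi(u)\Big)
+\int_{\partial\Omega}\big(\sigma(u)-c\psi(u)\big)+\int_\Omega|w||\vartheta|.
$$
All three terms are nonnegative. Theorem 3 of [11] holds for calibrated flows in any dimension, under the present hypotheses on $W,\sigma,u_0$. It gives
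$$\mathcal E(t)\le2\mathcal E(0)+C\int_0^t\mathcal E.$$
Hence $\mathcal E(t)\le C\mathcal E(0)$. For any $s>0$, splitting $\Omega$ at $|d|=s$ gives $\|w\|_{L^1}\le Cs+C\mathcal E(t)/s$. Optimizing in $s$ proves the theorem. ∎

## References

1. H. Abels, M. Moser, *Convergence of the Allen–Cahn equation with a nonlinear Robin boundary condition to mean curvature flow with contact angle close to 90°*, SIAM J. Math. Anal. 54 (2022); arXiv:2105.08434.
2. M. Alfaro, D. Hilhorst, H. Matano, *The singular limit of the Allen–Cahn equation and the FitzHugh–Nagumo system*, J. Differential Equations 245 (2008).
3. G. Barles, F. Da Lio, *A geometrical approach to front propagation problems in bounded domains with Neumann-type boundary conditions*, Interfaces Free Bound. 5 (2003).
4. H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa 25 (1997).
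5. J. W. Cahn, *Critical point wetting*, J. Chem. Phys. 66 (1977).
6. X. Chen, *Generation and propagation of interfaces for reaction-diffusion equations*, J. Differential Equations 96 (1992).
7. P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977).
8. N. Ghoussoub, C. Gui, *On a conjecture of De Giorgi and some related problems*, Math. Ann. 311 (1998).
9. C. Gui, *Hamiltonian identities for elliptic partial differential equations*, J. Funct. Anal. 254 (2008).
10. S. Hensel, T. Laux, *BV solutions for mean curvature flow with constant contact angle: Allen–Cahn approximation and weak-strong uniqueness*, arXiv:2112.11150.
11. S. Hensel, M. Moser, *Convergence rates for the Allen–Cahn equation with boundary contact energy: the non-perturbative regime*, Calc. Var. PDE 61 (2022), 201. Numbering follows arXiv:2112.11173.
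12. K. Marshall-Stevens, M. Takada, Y. Tonegawa, M. Workman, *Gradient flow of phase transitions with fixed contact angle*, arXiv:2411.17979.
13. L. Modica, *Gradient theory of phase transitions with boundary contact energy*, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987).
14. M. Moser, *Convergence of the scalar- and vector-valued Allen–Cahn equation to mean curvature flow with 90°-contact angle in higher dimensions*, arXiv:2105.07100.
15. N. C. Owen, P. Sternberg, *Gradient flow and front propagation with boundary contact energy*, Proc. Roy. Soc. London A 437 (1992).
16. X. Wang, *The vector-valued Allen–Cahn equation with potentials of high-dimensional double-wells under Robin boundary conditions*, arXiv:2506.00392.
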